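\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}

\title{A Short Enumeration of Rank-3 Matroids and Linear Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwan, Sah and Sawhney proved that an $n$-element set carries $(cn+o(n))^{n^2/6}$ linear spaces, where $c=e^{\sqrt3/2-3}(1+\sqrt3)/2$, and that the same estimate holds for rank-3 matroids. We give a short, self-contained proof in which one weighting of the cliques of $K_n$ yields both bounds. The upper bound is a first moment calculation. The lower bound is a second moment calculation for a removal process in which all edges disappear at exactly the same rate. Neither bound needs quasirandomness, exponential tail estimates or the differential equation method.
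\end{abstract}

\maketitle

\section{Introduction}

A \emph{matroid} on a finite set is a nonempty family of subsets, called \emph{independent}, which is closed under taking subsets and has the following exchange property: whenever $A$ and $B$ are independent and $|A|>|B|$, some $a\in A\setminus B$ makes $B\cup\{a\}$ independent. Its \emph{rank} is the size of its largest independent sets. We refer to \cite{Oxl11} for background.

Write $m(n,r)$ for the number of matroids of rank $r$ on $\{1,\dots,n\}$. Building on work of Pendavingh and van der Pol~\cite{PP17}, van der Hofstad, Pendavingh and van der Pol~\cite{HPP18} showed that $m(n,r)=(e^{1-r}n+o(n))^{n^{r-1}/r!}$ for each fixed $r\ge4$. Bennett and Frieze~\cite{BF26} have since allowed $r$ to grow slowly, and Lee~\cite{Lee26} has found the next term of $\log m(n,r)$ for fixed $r\ge 4$. Rank 3 behaves differently, and was settled by Kwan, Sah and Sawhney~\cite{KSS23}. Our purpose is to give a simpler proof of their result. Throughout, let
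\[c=\frac{1+\sqrt3}{2}\,e^{\sqrt3/2-3}.\]

\begin{theorem}[Kwan, Sah and Sawhney]\label{thm:matroids}
We have $m(n,3)=(cn+o(n))^{n^2/6}$.
\end{theorem}

The substance of the theorem concerns \emph{linear spaces}. A linear space on a set of points is a family of subsets (\emph{lines}), each of size at least two, such that any two points lie on exactly one line. Let $p(n,3)$ be the number of linear spaces on $\{1,\dots,n\}$.

\begin{theorem}[Kwan, Sah and Sawhney]\label{thm:spaces}
We have $p(n,3)=(cn+o(n))^{n^2/6}$.
\end{theorem}

Our proof gives $\log p(n,3)=\frac{n^2}{6}\log(cn)+O(n^{23/12}\log^2n)$. The original proof also saves a power of $n$, with an unspecified exponent.

To deduce Theorem~\ref{thm:matroids}, recall that taking the rank-2 flats as lines identifies the simple rank-3 matroids on a set with the linear spaces on that set having more than one line (see \cite{Oxl11}). An arbitrary rank-3 matroid on $\{1,\dots,n\}$ is determined by two pieces of data. The first is the map sending each loop to $0$ and every other element to the least member of its parallel class. The second is a linear space on these least members, which we may extend to $\{1,\dots,n\}$ by two-point lines. Hence
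\[p(n,3)-1\le m(n,3)\le(n+1)^n\,p(n,3),\]
and only Theorem~\ref{thm:spaces} remains to be proved. As in \cite{KSS23}, we regard a linear space as a \emph{clique-decomposition} of $K_n$, that is, a partition of its edges into complete graphs.

\subsection{Discussion of proof techniques}
The upper bound in \cite{KSS23} has three parts. An encoding argument disposes of the cliques with more than 11 vertices. The decompositions with a given number of cliques of each size are then counted in chunks, using two concentration lemmas: in a random ordering of a decomposition, the uncovered graph stays quasirandom and the clique sizes are evenly spread. Finally, the count is maximised over the numbers of cliques. The lower bound runs the $K_4$-removal process followed by the triangle removal process, and draws on \cite{Kee18,Kwa20} for the fact that these processes stay quasirandom.

We instead give a clique with $j$ edges the weight $\lambda^j$, for a suitable $\lambda$ of order $n^{-1/3}$. The product of the weights is then the same for all decompositions, so the numbers of cliques of each size never have to be fixed or optimised. For the upper bound, we describe a random experiment and use Jensen's inequality to show that it produces each decomposition into triangles and 4-cliques with at least a certain probability. Only an \emph{expected} clique count is required. All other clique sizes are handled together by one product.

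For the lower bound, we remove random triangles and 4-cliques according to the same weights, with two corrections. If an edge is too likely to be removed, we lower the weights of the cliques through it. If it is not likely enough, we allow it to be removed on its own. Every edge now disappears at exactly the intended rate, \emph{whatever the current graph looks like}, so there is no quasirandomness to maintain. The probability that a few given edges survive is a telescoping product, and one variance calculation shows afterwards that the corrections were small on average.

Several of the ingredients come from earlier work. The special role of triangles and 4-cliques is explained in \cite{KSS23}, where $-\log\lambda$ appears (up to lower order terms) as a Lagrange multiplier, and where a footnote suggests mixing the two sizes in one process. Cutting a fixed decomposition into random chunks is taken from \cite{Kwa20,KSS23}. Combining a random order with Jensen's inequality is familiar from the entropy arguments of Radhakrishnan~\cite{Rad97} and Linial and Luria~\cite{LL13}, and counting designs through the outcomes of a removal process follows Keevash~\cite{Kee18}. Artificial deletions that equalise survival probabilities are a standard device in the nibble method (see \cite{AKS97,MR02}), as are second moment estimates for degrees (see \cite[Section~4.7]{AS08}). For recent relatives of our weight-lowering step, see \cite{DLMVY26}, where capped weights are analysed through second moments, and \cite{Gup26}, where only the total loss at overloaded vertices is estimated. No result from these works is assumed below.

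\subsection{Notation}
Graphs are subgraphs of $K_n$ and are identified with their edge sets. In particular, $|C|=\binom k2$ for a clique $C$ with $k\ge2$ vertices. Let $N=\binom n2$, let $\K$ be the set of all triangles and 4-cliques in $K_n$, and let $\K(G)$ be the set of those contained in $G$. We assume that $n$ is large. Logarithms are natural, and all implied constants are absolute.

We write $H$ for Shannon entropy. We use the chain rule, the bound $H(X)\le\log m$ when $X$ takes at most $m$ values, and the fact that further conditioning cannot increase entropy (see \cite[Chapter~2]{CT06}).

\section{The upper bound}\label{sec:upper}

\subsection{Choosing the weights}\label{sec:weights}
The definitions in this subsection serve for both bounds. Let $\lambda$ be the positive solution of
\[(n-2)\lambda^3+\binom{n-2}{2}\lambda^6=1.\]
Then $x=n\lambda^3$ satisfies $x+x^2/2=1+O(1/n)$, so $x=\sqrt3-1+O(1/n)$. Two distinct edges $f,g$ lie together in at most one triangle and at most $n$ cliques with four vertices. Therefore
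\begin{equation}\label{eq:degrees}
\sum_{C\in\K:\,f\in C}\lambda^{|C|}=1,\qquad
\sum_{C\in\K:\,f,g\in C}\lambda^{|C|}\le\lambda^3+n\lambda^6\le\frac2n.
\end{equation}
Put
\[W=\sum_{C\in\K}\lambda^{|C|},\qquad \Phi=W-N\log(e\lambda).\]
Since $x+x^2/4=\sqrt3/2+O(1/n)$ and $1/x=(1+\sqrt3)/2+O(1/n)$, we have
\[\Phi=\frac{n^2}{6}\Big(x+\frac{x^2}{4}-3+\log\frac nx\Big)+O(n\log n)=\frac{n^2}{6}\log(cn)+O(n\log n).\]
Thus Theorem~\ref{thm:spaces} says that $\log p(n,3)=\Phi+o(n^2)$.

Both of our random processes have a time parameter $i$ that counts \emph{down} from an integer $T\ge2$, and the graph at time $i$ is meant to retain about an $i/T$ fraction of the edges. We accordingly rescale the weights to
\[w_i(C)=\frac1T\Big(\frac{\lambda T}{i}\Big)^{|C|}\qquad(C\in\K,\ 1\le i\le T).\]
The factor $e$ in $\Phi$ will come from Stirling's formula, in the form
\begin{equation}\label{eq:stirling}
\frac1T\sum_{i=1}^T\log\frac{\lambda T}{i}=\log(e\lambda)+O\Big(\frac{\log T}{T}\Big).
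\end{equation}

\subsection{Counting decompositions into triangles and 4-cliques}
The next lemma makes no assumption on the graph being decomposed.

\begin{lemma}\label{lem:upper}
Every graph $G\subseteq K_n$ has at most $(e\lambda)^{-|G|}\exp(W+O(n^{13/7}\log n))$ decompositions into members of $\K$.
\end{lemma}

\begin{proof}
Take $T=\lceil n^{1/7}\rceil$ and $G_T=G$. For $i=T,\dots,1$, select each $C\in\K(G_i)$ independently with probability $w_i(C)/(1+w_i(C))$, and obtain $G_{i-1}$ from $G_i$ by deleting the edges of all selected cliques. (The selected cliques are allowed to overlap.)

Fix a decomposition $P\subseteq\K$ of $G$. For a labelling $\tau:P\to\{1,\dots,T\}$, let $\pi(\tau)$ be the probability that, for every $i$, the cliques selected at time $i$ are exactly those labelled $i$. On this event, $G_i$ is the union $G_i^\tau$ of the cliques with label at most $i$. So
\[\pi(\tau)=\prod_{C\in P}w_{\tau(C)}(C)\cdot\prod_{i=1}^T\prod_{C\in\K(G_i^\tau)}\frac1{1+w_i(C)},\]
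and hence
\begin{equation}\label{eq:likelihood}
\log\big(T^{|P|}\pi(\tau)\big)\ge\sum_{C\in P}|C|\log\frac{\lambda T}{\tau(C)}-\sum_{i=1}^T\sum_{C\in\K(G_i^\tau)}w_i(C).
\end{equation}

Now choose $\tau$ uniformly at random. By \eqref{eq:stirling}, the first sum in \eqref{eq:likelihood} has expectation $|G|\log(e\lambda)+O(n^2(\log T)/T)$. For the double sum, call $C\in\K(G)$ \emph{bad} if two of its edges lie in the same member of $P$. If $C$ is not bad then $\Pr(C\subseteq G_i^\tau)=(i/T)^{|C|}$, so its expected contribution, summed over $i$, is exactly $\lambda^{|C|}$. A bad clique contributes at most $T^6\lambda^{|C|}$. At most $5N/2$ pairs of edges share a member of $P$, so by \eqref{eq:degrees} the sum of $\lambda^{|C|}$ over the bad cliques is at most $3n$. The double sum therefore has expectation at most $W+3nT^6$.

By Jensen's inequality and the choice of $T$,
\[\sum_\tau\pi(\tau)=\E\big[T^{|P|}\pi(\tau)\big]\ge(e\lambda)^{|G|}\exp\big(-W-O(n^{13/7}\log n)\big).\]
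Distinct pairs $(P,\tau)$ describe disjoint events, so the left-hand sides add up to at most $1$ as $P$ varies. The lemma follows.
\end{proof}

\subsection{Deducing the upper bound}
It remains to sum over the cliques of other sizes.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:spaces}]
A clique-decomposition of $K_n$ consists of a family $Q$ of edge-disjoint cliques outside $\K$, together with a decomposition of the other $N-\sum_{C\in Q}|C|$ edges into members of $\K$. Lemma~\ref{lem:upper} gives
\[p(n,3)\le e^{\Phi+O(n^{13/7}\log n)}\sum_Q\prod_{C\in Q}(e\lambda)^{|C|}.\]
Dropping the requirement that $Q$ be edge-disjoint, we bound the sum by
\[\prod_{\text{cliques }C\notin\K}\big(1+(e\lambda)^{|C|}\big)\le\exp\Bigg(\sum_{\substack{2\le k\le n\\ k\ne3,4}}n^k(e\lambda)^{\binom k2}\Bigg).\]
As $\lambda\le n^{-1/3}$, the terms with $k\in\{2,5,6,7\}$ are $O(n^{5/3})$, and each term with $k\ge8$ is at most $(n(e\lambda)^{7/2})^k\le1$. Thus $\log p(n,3)\le\Phi+O(n^{13/7}\log n)$.
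\end{proof}

\section{The lower bound}\label{sec:lower}

We keep the notation of Section~\ref{sec:weights}, now with
\[T=n^3,\qquad\delta=n^{-1/12},\qquad I=\{i\in\mathbb Z:\delta T<i\le T\}.\]
Given weights on some cliques, the \emph{load} of an edge is the total weight of the cliques containing it. Start with $G_T=K_n$, and do the following for each $i\in I$ in decreasing order.
\begin{enumerate}
\item Give each $C\in\K(G_i)$ the weight $w_i(C)$, and all other cliques weight zero.
\item Visit the edges of $G_i$ in a fixed order. If the current edge has load above $1/i$, scale down the weights of the cliques containing it so that its load becomes $1/i$.
\item Give each edge of $G_i$, viewed as a two-vertex clique, the weight needed to bring its load up to exactly $1/i$.
\item The total weight is now at most $N/i<1$. Let $X_i$ equal each clique with probability given by its weight, and let $X_i=\emptyset$ with the remaining probability. Set $G_{i-1}=G_i\setminus X_i$.
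\end{enumerate}
We first observe that small sets of edges survive about as often as in a binomial random graph.

\begin{lemma}\label{lem:survival}
For every $i\in I$ and every set $F$ of at most $10$ edges,
\[\Pr(F\subseteq G_i)=(1+O(\delta^6))(i/T)^{|F|}.\]
\end{lemma}

\begin{proof}
Let $j\in I$, and condition on any history before step $j$ for which $F\subseteq G_j$. Each edge of $F$ lies in $X_j$ with probability exactly $1/j$. Since $w_j(C)\le\delta^{-6}\lambda^{|C|}/T$, it follows from \eqref{eq:degrees} that two given edges both lie in $X_j$ with probability at most $2\delta^{-6}/(nT)=2\delta^6/T$. By the Bonferroni inequalities, the conditional probability that $F\subseteq G_{j-1}$ is
\[1-\frac{|F|}{j}+O\Big(\frac{\delta^6}{T}\Big)=\Big(1+O\Big(\frac{\delta^6}{T}\Big)\Big)\Big(\frac{j-1}{j}\Big)^{|F|},\]
where we used $j^{-2}\le\delta^6/T$. Now multiply over $i<j\le T$.
\end{proof}

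This is enough to show that step (2) removes little weight.

\begin{lemma}\label{lem:marginals}
For every $i\in I$,
\[\sum_{C\in\K}\Big|\Pr(X_i=C)-\frac{\lambda^{|C|}}{T}\Big|=O\Big(\frac{\delta n^2}{i}\Big).\]
\end{lemma}

\begin{proof}
For a set of edges $F$, let $Y_F=(T/i)^{|F|}$ if $F\subseteq G_i$, and $Y_F=0$ otherwise. Lemma~\ref{lem:survival} says that $\E Y_F=1+O(\delta^6)$ when $|F|\le10$. For each edge $f\in K_n$, put
\[D_f=\sum_{C\in\K:\,f\in C}\lambda^{|C|}Y_{C\setminus\{f\}}.\]
If $f\in G_i$, its load after step (1) is $D_f/i$. By \eqref{eq:degrees}, we have $\E D_f=1+O(\delta^6)$.

Expand $D_f^2$ as a sum over ordered pairs $C,C'$. If $C\cap C'=\{f\}$ then $Y_{C\setminus\{f\}}Y_{C'\setminus\{f\}}=Y_{(C\cup C')\setminus\{f\}}$, so these pairs contribute at most $1+O(\delta^6)$ to $\E D_f^2$. In every other pair, $C'$ contains one of the at most five edges of $C\setminus\{f\}$. By \eqref{eq:degrees}, the sum of $\lambda^{|C|+|C'|}$ over such pairs is at most $10/n$, so they contribute at most $10\delta^{-10}/n=10\delta^2$. Hence $\E(D_f-1)^2=O(\delta^2)$, and so $\E|D_f-1|=O(\delta)$.

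After step (1), each $C\in\K$ has weight $\lambda^{|C|}Y_C/T$, with expectation $(1+O(\delta^6))\lambda^{|C|}/T$. Loads only decrease during step (2), so the visit to $f$ removes total weight at most $|D_f-1|/i$. The expected total weight removed is therefore $O(\delta N/i)$. Since $\Pr(X_i=C)$ is the expected weight of $C$ after step (2), the sum in the lemma is $O(\delta^6W/T+\delta N/i)=O(\delta n^2/i)$.
\end{proof}

Finally, we estimate the entropy of the decomposition that the process produces.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:spaces}]
Let $Z_i=X_i$ if $X_i\in\K$, let $Z_i=\emptyset$ otherwise, and write $Z=(Z_i)_{i\in I}$. The nonempty $Z_i$ are edge-disjoint. Adding all other edges of $K_n$ as two-vertex cliques gives a clique-decomposition $P$. Given $P$, we recover $Z$ by specifying a time for each member of $P\cap\K$. Therefore
\begin{equation}\label{eq:forget}
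H(Z)=H(P)+H(Z\mid P)\le\log p(n,3)+\sum_{i\in I}\sum_{C\in\K}\Pr(X_i=C)\log T.
\end{equation}

On the other hand, $H(Z)\ge\sum_{i\in I}H(Z_i\mid X_{i+1},\dots,X_T)$. Fix an outcome of $X_{i+1},\dots,X_T$. For $C\in\K$ let $y_C\le w_i(C)$ be the conditional probability that $X_i=C$, and let $y=\sum_{C\in\K}y_C\le N/i$. As $\log(1/(1-y))\ge y$, the entropy of $Z_i$ given this outcome is
\[\sum_{C\in\K}y_C\log\frac1{y_C}+(1-y)\log\frac1{1-y}\ge\sum_{C\in\K}y_C\log\frac{e}{w_i(C)}-y^2.\]
Take expectations, sum over $i$ and compare with \eqref{eq:forget}. Since $\sum_{i\in I}(N/i)^2\le n^4/(\delta^2T)=n^{7/6}$, we obtain
\[\log p(n,3)\ge\sum_{i\in I}\sum_{C\in\K}\Pr(X_i=C)\Big(1-|C|\log\frac{\lambda T}{i}\Big)-n^{7/6}.\]
The expression in large parentheses is $O(\log n)$ for all $1\le i\le T$. By Lemma~\ref{lem:marginals}, replacing $\Pr(X_i=C)$ by $\lambda^{|C|}/T$ changes the double sum by $O(\delta n^2\log^2n)$. Then including the indices $1\le i\le\delta T$ changes it by $O(\delta n^2\log n)$. Summing the identity in \eqref{eq:degrees} over $f$ gives $\sum_{C\in\K}|C|\lambda^{|C|}=N$, so by \eqref{eq:stirling} we conclude that
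\[\log p(n,3)\ge W-\frac NT\sum_{i=1}^T\log\frac{\lambda T}{i}-O(\delta n^2\log^2n)=\Phi-O(n^{23/12}\log^2n).\qedhere\]
\end{proof}

\end{document}
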